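\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{claim}{Claim}[section]
\newtheorem{question}{Question}[section]
\theoremstyle{remark}
\newtheorem{construction}{Construction}[section]
\newtheorem*{remark*}{Remark}

\newcommand{\ep}{\varepsilon}
\newcommand{\R}{\mathcal R}
\newcommand{\LL}{\mathcal L}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\I}{\mathcal I}
\newcommand{\J}{\mathcal J}

\title{The Exact Density Threshold for Hamiltonian Traversals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A Hamiltonian traversal of an $r$-partite graph is a cycle that meets every part exactly once. McGuigan recently proved that the pairwise edge density needed to force such a cycle tends to $\frac12$. We determine this critical density exactly for all sufficiently large $r$. It equals $\frac12(1+t^2)$, where $t$ is the positive root of $(2r-3)t^3+t^2+(2r-5)t=1$, and so is $\frac12+\frac1{8r^2}+O(r^{-3})$. For subgraphs of blow-ups of $K_{r,r}$, again with $r$ large, we show that the critical density is exactly $\frac r{2r-1}$ for a Hamiltonian cycle and exactly $\frac12$ for a Hamiltonian path. The proofs combine absorption with a stability argument.
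\end{abstract}

\section{Introduction}\label{sec:intro}

Edge density is a poor way to force a Hamiltonian cycle in an ordinary graph, since one vertex of small degree is an obstruction. It becomes a natural hypothesis when the graph is multipartite and the cycle need only visit one vertex of each part. This paper determines how much density is required.

Let $H$ be a graph on $\{1,\dots,h\}$. An \emph{$H$-partite graph} $G$ has parts $V_1,\dots,V_h$, with edges between $V_i$ and $V_j$ only if $ij\in E(H)$. Its \emph{density} is
\[d_H(G)=\min_{ij\in E(H)}d(V_i,V_j),\]
where $d(V_i,V_j)$ is the proportion of pairs in $V_i\times V_j$ that are edges. A subgraph with one vertex in each part is a \emph{traversal}, and a traversal that is a cycle is \emph{Hamiltonian}. For a graph $F$, the \emph{critical density} $\pi_H(F)$ is the supremum of $d_H(G)$ over all $G$ in which no traversal contains $F$. When $H=K_r$ we write $d_r$ and $\pi_r$. The cycle and the path on $k$ vertices are denoted by $C_k$ and $P_k$.

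Bondy, Shen, Thomass\'e, and Thomassen \cite{bondy} proved that $\pi_3(C_3)=\frac{\sqrt5-1}2$. For fixed $F$ and large $r$, the value of $\pi_r(F)$ was studied further by Pfender \cite{pfender} and by Narins and Tran \cite{narins}, while Nagy \cite{nagy} found $\pi_H(H)$ for all trees and cycles $H$. Badakhshian, Falgas-Ravry, and Sharifzadeh \cite{bfs} raised the problem of determining $\pi_r(C_r)$. They showed that it exceeds $\frac12$ and conjectured that it tends to $\frac12$. McGuigan proved this conjecture, together with its bipartite version.

\begin{theorem}[\cite{mcguigan}]\label{thm:old}
$\lim_{r\to\infty}\pi_r(C_r)=\lim_{r\to\infty}\pi_{K_{r,r}}(C_{2r})=\frac12$.
\end{theorem}

Our main result gives the exact value of $\pi_r(C_r)$ for large $r$. For $r\geq3$, let $t_r$ be the positive root of
\[(2r-3)t^3+t^2+(2r-5)t=1,\]
and put $\rho_r=\frac12(1+t_r^2)$.

\begin{theorem}\label{thm:complete}
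For all sufficiently large $r$,
\[\pi_r(C_r)=\rho_r=\frac12+\frac1{2(2r-5)^2}+O(r^{-4}).\]
\end{theorem}

Some lower bound on $r$ is necessary, since $\pi_r(C_r)>\rho_r$ for $r=3,4$; see Section \ref{sec:conclusion}. We also determine the second quantity in Theorem \ref{thm:old}. It converges more slowly than the first.

\begin{theorem}\label{thm:bip}
For all sufficiently large $r$, we have $\pi_{K_{r,r}}(C_{2r})=\frac r{2r-1}$.
\end{theorem}

McGuigan \cite{mcguigan} showed that for $r>7000$ the critical density for a connected traversal of a $K_{r,r}$-partite graph is $\frac12$, and conjectured that for every $r$ the same value is critical for a Hamiltonian path. Our argument confirms this for large $r$.

\begin{theorem}\label{thm:path}
For all sufficiently large $r$, we have $\pi_{K_{r,r}}(P_{2r})=\frac12$.
\end{theorem}

It will be convenient to describe $\rho_r$ in a second way. Put $\phi(s)=s^2+(1-s)^2$ and $p=\frac12(1+t_r)$. Then $p=\frac12+\frac{1+o(1)}{4r}$, and
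\begin{equation}\label{eq:p}
\rho_r=\phi(p),\qquad (r-2)(2p-1)\phi(p)=p\,(1-\phi(p)).
\end{equation}

\begin{remark*}
The lower bound in Theorem \ref{thm:complete} is essentially the construction of \cite{bfs}, and our contribution is the matching upper bound. There is, however, a discrepancy with the value stated in the arXiv version of \cite{bfs}. The cubic printed there is equivalent to \eqref{eq:p} with the factor $p$ on the right omitted, and it would give $\pi_r(C_r)\geq\frac12+\frac1{2r^2}+O(r^{-3})$. Theorem \ref{thm:complete} shows that this cannot hold for large $r$. The account of the construction in \cite{mcguigan} obtains $\frac12+\frac1{8r^2}$, in agreement with our result.
\end{remark*}

The proof of Theorem \ref{thm:old} uses a fixed surplus of density above $\frac12$ to find vertices adjacent to more than half of many parts. We use instead an absorption argument, in the style of R\"odl, Ruci\'nski, and Szemer\'edi \cite{rrs}, that needs no surplus. It shows that an $r$-partite graph of density at least $\frac12$ with no Hamiltonian traversal resembles either two cliques or a complete bipartite graph. These are the two configurations familiar from the study of Dirac's theorem (see, e.g., \cite{kls}). We then analyze them exactly.

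Section \ref{sec:prelim} sets up notation and states the absorption and stability lemmas. Theorem \ref{thm:complete} is proved in Section \ref{sec:complete}, and Theorems \ref{thm:bip} and \ref{thm:path} in Section \ref{sec:bip}. Sections \ref{sec:absorb} and \ref{sec:stab} contain the proofs of the two lemmas. Section \ref{sec:conclusion} treats small $r$ and disproves a tentative conjecture from \cite{mcguigan} on $\pi_r(P_r)$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Weighted graphs and conventions}

We work with weighted graphs: each vertex $v$ has a weight $w(v)>0$, and each part has total weight $1$. For vertex sets $S,T$ we write
\[\deg(v,T)=w(N(v)\cap T),\qquad e(S,T)=\sum_{v\in S}w(v)\deg(v,T).\]
The \emph{degree} of $v$ is $w(N(v))$, and the density between parts $P,Q$ is $d(P,Q)=e(P,Q)$. Approximating the weights by rationals and blowing up the vertices shows that weights do not change $\pi_H(F)$; see \cite{nagy}.

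From now on $G$ is $r$-partite or $K_{r,r}$-partite. We assume that every part has at most $r+1$ vertices. This is justified by a convexity argument from \cite{bondy}. The vector of densities from a part $P$ to the at most $r$ parts $Q$ adjacent to it in $H$ is a convex combination of the vectors $(\deg(v,Q))_Q$ with $v\in P$. By Carath\'eodory's theorem we can keep at most $r+1$ vertices of $P$ and reweight them without changing any density.

A \emph{subtraversal} is a subgraph with at most one vertex in each part, and it \emph{traverses} the parts that it meets. Two subtraversals are \emph{part-disjoint} if they traverse no common part. \emph{All paths below are required to be subtraversals}; walks need not be. We often use the fact that a set of weight greater than $k$ meets more than $k$ parts.

The upper bounds are proved by considering a sequence of counterexamples with $r\to\infty$. Asymptotic notation refers to this sequence and is uniform over vertices and parts.

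\subsection{The main lemmas}

The following definition lets us handle the two host graphs together.

\begin{definition}
A \emph{system} of size $n$, where $r/3\leq n\leq r$, is a pair $(\LL,\R)$ of families of $n$ parts each, either equal or disjoint, such that $d(P,Q)\geq\frac12$ for all distinct $P\in\LL$ and $Q\in\R$. It is \emph{even} if $|\LL\cup\R|$ is even. A \emph{spanning path} of the system is a path traversing exactly the parts in $\LL\cup\R$.
\end{definition}

We write $L$ and $R$ for the unions of the parts in $\LL$ and $\R$. A random vertex of $L$, or of $R$, takes the value $v$ with probability $w(v)/n$.

\begin{definition}
Let $S\subset L$ and $T\subset R$. Choose random vertices $s_1,\dots,s_k\in L$ and $t_1,\dots,t_k\in R$ independently. Let $\lambda_k(u,v)$ be the probability that all $s_i$ lie in $S$, all $t_i$ lie in $T$, and $ut_1s_1\dots t_ks_kv$ is a walk. The pair $(S,T)$ is \emph{$\gamma$-linked} if for all $s\in S$ and $t\in T$ there is $1\leq k\leq1/\gamma$ with $\lambda_k(s,t)\geq\gamma$.
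\end{definition}

\begin{lemma}\label{lem:absorb}
Fix $\gamma,\eta\in(0,1)$ and let $r$ be sufficiently large. Let $(S,T)$ be a $\gamma$-linked pair in an even system $(\LL,\R)$ of size $n$. Suppose that the following conditions hold, and that they also hold with $(\LL,S)$ and $(\R,T)$ exchanged.
\begin{enumerate}
\item[(a)] Every part in $\LL$ has a vertex $v$ with $\deg(v,T)\geq\eta n$.
\item[(b)] At most $\eta n/100$ parts $P\in\LL$ have $w(P\cap S)<\frac13$.
\end{enumerate}
Then for any $u,v\in V(G)$ with $\deg(u,T),\deg(v,S)\geq\gamma n$, the system has a spanning path from $N(u)$ to $N(v)$.
\end{lemma}

We prove this in Section \ref{sec:absorb}. To describe the graphs with no Hamiltonian traversal, we need some more terminology.

\begin{definition}
A pair $(S,T)$ of vertex sets is \emph{almost complete} if $\deg(s,T)=w(T)-o(r)$ and $\deg(t,S)=w(S)-o(r)$ for all $s\in S$ and $t\in T$. It is \emph{almost empty} if all these degrees are $o(r)$. Two disjoint sets \emph{bisect} a family of parts if each has weight $\frac12+o(1)$ in all but $o(r)$ parts of the family.
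\end{definition}

\begin{lemma}\label{lem:stab}
Suppose that $G$ has density at least $\frac12$ and no Hamiltonian traversal.
\begin{enumerate}
\item If $G$ is $r$-partite, then there are sets $X_0,Y_0$ bisecting the family of all parts such that either $(X_0,Y_0)$ is almost complete, or both $(X_0,X_0)$ and $(Y_0,Y_0)$ are almost complete.
\item If $G$ is $K_{r,r}$-partite, then its sides can be named $\LL,\R$ so that the following holds. There are sets $X_L,Y_L\subset L$ bisecting $\LL$, and disjoint sets $X_R,Y_R\subset R$ of total weight $r-o(r)$, such that $(X_L,X_R)$ and $(Y_L,Y_R)$ are almost complete, while $(X_L,Y_R)$ and $(Y_L,X_R)$ are almost empty.
\end{enumerate}
\end{lemma}

This is deduced from Lemma \ref{lem:absorb} in Section \ref{sec:stab}. Once this structure is available, we only need the following special case of Lemma \ref{lem:absorb}.

\begin{lemma}\label{lem:close}
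Let $(S,T)$ be almost complete and let $(\LL,\R)$ be an even system. Suppose that only $o(r)$ parts $P\in\LL$ have $w(P\cap S)<\frac13$, and that each of them has a vertex $v$ with $\deg(v,T\cap R)\geq10^{-4}r$. Suppose the same with $(\LL,S)$ and $(\R,T)$ exchanged. Then for all $u\in S$ and $v\in T$ the system has a spanning path from $N(u)$ to $N(v)$.

In particular, a path from $S$ to $T$ that traverses exactly the parts outside the system extends to a Hamiltonian traversal.
\end{lemma}

\begin{proof}
The sets $S\cap L$ and $T\cap R$ have weight at least $(\frac13-o(1))n$. For this pair we therefore have $\lambda_1(s,t)\geq\frac19-o(1)$ for all $s,t$. Apply Lemma \ref{lem:absorb} to it with $\gamma=\frac1{10}$ and $\eta=10^{-4}$.
\end{proof}

\section{Hamiltonian traversals in $r$-partite graphs}\label{sec:complete}

Throughout this section $m=r-2$, and $p$ is as in \eqref{eq:p}.

\subsection{The lower bound}

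We use the construction of \cite{bfs} as reproduced in \cite{mcguigan}, with one further vertex $a'$ and with optimized weights.

\begin{construction}
The parts are $V_i=\{x_i,y_i\}$ for $1\leq i\leq m$, together with $A=\{a,a'\}$ and $B=\{b_0,\dots,b_m\}$. The edges are as follows:
\begin{itemize}
\item the sets $\{a,x_1,\dots,x_m\}$ and $\{y_1,\dots,y_m\}$ are cliques;
\item every vertex of $B$ is adjacent to $a'$ and to all the $y_i$;
\item $b_0$ is adjacent to $a$, and $b_i$ is adjacent to $x_i$ for $1\leq i\leq m$.
\end{itemize}
Deleting the vertex in $B$ from a Hamiltonian traversal would leave a path in $G-B$ through all other parts. Such a path must lie in the component $\{a,x_1,\dots,x_m\}$. Each vertex of $B$ has just one neighbor there, so there is no Hamiltonian traversal.

Set $w(x_i)=p$ and $w(b_i)=2p-1$ for $1\leq i\leq m$, and $w(a)=\rho_r/p$. This determines the other weights. They are positive because $\frac12<\rho_r<p<1$ and $m(2p-1)=p(1-\rho_r)/\rho_r<1$. By \eqref{eq:p},
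\begin{align*}
d(V_i,V_j)&=\phi(p)=\rho_r, & d(B,V_i)&=1-p+p(2p-1)=\rho_r,\\
d(A,V_i)&=\frac{\rho_r}p\cdot p=\rho_r, & d(A,B)&=1-\frac{\rho_r}p\cdot m(2p-1)=\rho_r.
\end{align*}
Hence $\pi_r(C_r)\geq\rho_r$.
\end{construction}

\subsection{Proof of Theorem \ref{thm:complete}}

Suppose that $\alpha=d_r(G)>\rho_r$ and that $G$ has no Hamiltonian traversal. Take $X_0,Y_0$ from Lemma \ref{lem:stab}, and fix $\eta=10^{-3}$. Let $Z$ be the set of vertices $v$ with $\deg(v,X_0)<\eta r$ and $\deg(v,Y_0)<\eta r$. Vertices of $Z$ have degree at most $3\eta r$, so no part is contained in $Z$.

In each case of Lemma \ref{lem:stab} we will write $V(G)\setminus Z=X\cup Y$ with $X_0\subset X$ and $Y_0\subset Y$. Let $x_P,y_P,z_P$ be the weights of $X,Y,Z$ in a part $P$. Call a family $\J$ of parts \emph{large} if $|\J|\geq r/3$, and denote the averages of $x_P,y_P,z_P$ over $\J$ by $x,y,z$. We will average densities over ordered pairs of distinct parts of a large family $\J$, using two facts. First, for any real numbers $c_P$, the average of $c_Pc_Q$ is at most the square of the average of $c_P$. Second, edges meeting $Z$ contribute at most
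\[\frac{2\cdot|\J|z\cdot3\eta r}{|\J|(|\J|-1)}\leq20\eta z\]
to the average density.

\subsubsection{The nearly bipartite case}

Suppose that $(X_0,Y_0)$ is almost complete. Put
\[X=\{v:\deg(v,Y_0)\geq\eta r\},\qquad Y=\{v:\deg(v,X_0)\geq\eta r\}.\]
Assume first that $X$ and $Y$ are independent sets. They are then disjoint, as every vertex of $Y$ has a neighbor in $X$. By symmetry we may assume that $\J=\{P:x_P\geq y_P\}$ is large. For $P,Q\in\J$ we have $x_Py_Q+y_Px_Q\leq\frac12(1-z_P)(1-z_Q)$. Averaging gives $\alpha\leq\frac12(1-z)^2+20\eta z\leq\frac12$, a contradiction.

We may therefore assume that $X$ contains an edge $uu'$. Start with a path $v_1v_2u$ if $r$ is even, and $v_1v_2uu'$ if $r$ is odd, where $v_1\in X_0$ and $v_2\in Y_0$. A vertex of $X$ and a vertex of $Y$ in different parts can be joined by a path of length $3$ whose interior alternates between $Y_0$ and $X_0$ and avoids any given $o(r)$ parts. Two vertices of $X$, or of $Y$, can be joined in the same way by a path of length $4$. So we can continue our path, alternating between $Y$ and $X$, through all of the $o(r)$ parts in which $X_0$ or $Y_0$ has weight less than $\frac13$, and finish in $Y_0$.

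The resulting path has $o(r)$ vertices, and their number has the same parity as $r$. Taking both $\LL$ and $\R$ to be the family of remaining parts, Lemma \ref{lem:close} gives a Hamiltonian traversal. So this case does not occur.

\subsubsection{The structure of the two-clique case}

Now $(X_0,X_0)$ and $(Y_0,Y_0)$ are almost complete. Put
\[X=\{v:\deg(v,X_0)\geq\eta r\},\qquad Y=\{v:\deg(v,Y_0)\geq\eta r\}.\]
Let $\A$ be the family of parts disjoint from $Y$, and $\B$ the family of parts disjoint from $X$. Both have size $o(r)$. An edge is \emph{crossing} if it has one end in $X$ and the other in $Y$.

\begin{claim}\label{claim:rules}
None of the following exists in $G$:
\begin{enumerate}
\item a path on $o(r)$ vertices with both ends in $X$ that traverses all parts of $\B$;
\item a path on $o(r)$ vertices with both ends in $Y$ that traverses all parts of $\A$;
\item two part-disjoint crossing edges.
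\end{enumerate}
\end{claim}

\begin{proof}
A path as in (1) can be extended into $X_0$ at both ends so that an even number of parts remain. Every remaining part meets $X$, so Lemma \ref{lem:close} with $S=T=X_0$ gives a Hamiltonian traversal. Statement (2) is symmetric.

For (3), choose a vertex of $Y$ in each part of $\B$ not met by the two edges. Two vertices of $Y$ in different parts can be joined through two vertices of $Y_0$, avoiding any given $o(r)$ parts. We can thus join the ends in $Y$ of the two edges by a path through all the chosen vertices. This produces a path as in (1).
\end{proof}

Applied to paths with one vertex, the claim shows that $\A$ and $\B$ are nonempty. Every vertex of a part $P\in\A\cup\B$ has degree at most $(\frac12+2\eta)r$. Hence
\[\tfrac12(r-1)\leq(1-z_P)(\tfrac12+2\eta)r+3\eta z_Pr,\]
which gives
\begin{equation}\label{eq:zsmall}
z_P\leq5\eta\qquad(P\in\A\cup\B).
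\end{equation}
In particular, there is a crossing edge between each part of $\A$ and each part of $\B$.

Fix $A\in\A$ and $B\in\B$, and let $\I$ be the family of the other $m$ parts. By Claim \ref{claim:rules}(3), no crossing edge joins two parts of $\I$. It follows that $X\cap Y=\emptyset$: a vertex of $X\cap Y$ would lie in a part of $\I$ and have a neighbor in $X_0$ in another such part.

For a large family $\J\subset\I$ we have $x,y=\frac12+o(1)$, and averaging gives $\alpha\leq x^2+y^2+20\eta z$. Since $x^2+y^2=\phi(x)-z(2y+z)=\phi(y)-z(2x+z)$, we obtain
\begin{equation}\label{eq:phi}
\alpha+\frac z2\leq\min\{\phi(x),\phi(y)\}.
\end{equation}

\begin{claim}\label{claim:star}
After exchanging $X$ with $Y$ and $A$ with $B$ if necessary, every crossing edge meets $B$, we have $\B=\{B\}$, and $x>p$ for every large $\J\subset\I$.
\end{claim}

\begin{proof}
Suppose that $A$ sends no crossing edge to a large family $\J\subset\I$. The average of $\deg(a,P)$ over $P\in\J$ is at most $1-y$ for $a\in A\cap X$, and at most $9\eta<1-y$ for $a\in A\cap Z$. Thus $1-y\geq\alpha>\frac12$. By \eqref{eq:phi},
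\[z<2\phi(y)-1=4(\tfrac12-y)^2<\tfrac12-y,\]
so $x>\frac12$. Symmetrically, if $B$ sends no crossing edge to $\J$, then $y>\frac12$.

These conclusions are incompatible, so fewer than $r/3$ parts of $\I$ meet no crossing edge. We may therefore assume that $B$ sends crossing edges to three different parts. A crossing edge avoiding $B$ would be part-disjoint from one of these three edges, so every crossing edge meets $B$. As $A$ sends a crossing edge to each part of $\B$, we get $\B=\{B\}$. Finally, the first paragraph now gives $x>\frac12$ for every large $\J\subset\I$, and then $\phi(x)\geq\alpha>\phi(p)$ gives $x>p$.
\end{proof}

\subsubsection{The edges at $B$}

For a part $P\neq B$, let $B_P$ be the set of vertices of $B$ with a neighbor in $P\cap X$, and let $\beta_P=w(B_P)$. The sets $B_P$ are pairwise disjoint by Claim \ref{claim:rules}(1). There are no edges between $P\cap X$ and $B\setminus B_P$, so
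\begin{equation}\label{eq:betaP}
x_P(1-\beta_P)\leq1-\alpha.
\end{equation}
Let $\beta=\sum_{P\in\I}\beta_P\leq1$. For the rest of the proof, $\J$ consists of $\lfloor m/2\rfloor$ parts of $\I$ with the smallest values of $\beta_P$, and $x,y,z$ refer to this family. Let $\theta=\max_{P\in\J}\beta_P$. At least $m/2+1$ parts of $\I$ have $\beta_P\geq\theta$, so $\theta\leq2\beta/m$.

\begin{claim}\label{claim:B}
We have $\A=\{A\}$ and $m(x+\alpha-1)\leq x\beta$.
\end{claim}

\begin{proof}
By \eqref{eq:zsmall} and \eqref{eq:betaP}, every $P\in\A$ has $\beta_P\geq\frac12-3\eta$. If $\A$ had a second member $A'$, then the values $\beta_P$ with $P\in\I\setminus\{A'\}$ would sum to at most $6\eta$. This would give $\theta\leq12\eta/m$, and hence $x\leq\frac1{2(1-\theta)}\leq\frac12+\theta<p$, contrary to Claim \ref{claim:star}.

Write the average of $\beta_P$ over $\J$ as $h-\Delta$, where $\theta=h+\Delta$ and $\Delta\geq0$. Since $|\J|\leq m/2$, we have $h\leq\beta/m<\frac12$. Using \eqref{eq:betaP} and $\frac1{1-\beta_P}\leq1+\frac{\beta_P}{1-\theta}$ for $P\in\J$, we get
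\[\frac x{1-\alpha}\leq1+\frac{h-\Delta}{1-h-\Delta}\leq1+\frac h{1-h}\leq\frac1{1-\beta/m}.\]
This rearranges to the stated inequality.
\end{proof}

\subsubsection{The edges at $A$}

Claim \ref{claim:B} bounds $\beta$ from below. The density between $A$ and $B$ bounds it from above.

\begin{claim}\label{claim:A}
$\beta(\alpha-z)\leq x(1-\alpha)$.
\end{claim}

\begin{proof}
For $a\in A$, let $f(a)$ be the average of $\deg(a,P\setminus Z)$ over $P\in\J$, and let $g(a)=w(B\setminus N(a))$. The weighted mean of $f$ over $A$ is at least $\alpha-z$, and that of $g$ is at most $1-\alpha$. It therefore suffices to show that $\beta f(a)\leq xg(a)$ for every $a$. We may assume $f(a)>0$.

Suppose $a\in X$. Then $f(a)\leq x$, since all crossing edges meet $B$. Also $N(a)\cap B\subset B_A$, so $g(a)\geq\beta$, as needed.

Suppose $a\in Z$. Then $f(a)\leq9\eta<x/2$, so it is enough to prove $g(a)\geq\beta/2$. Let $v\in P\setminus Z$ be a neighbor of $a$, with $P\in\J$.
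\begin{itemize}
\item If $v\in X$, then $a$ has no neighbor $b\in B_Q$ with $Q\in\I\setminus\{P\}$. Otherwise there would be a path $vabv'$ with $v'\in Q\cap X$, contrary to Claim \ref{claim:rules}(1). Thus $g(a)\geq\beta-\theta\geq\beta/2$.
\item If $v\in Y$, then $a$ has no neighbor $b\in B\cap Y$. Otherwise, as $\A=\{A\}$, the path $vab$ would contradict Claim \ref{claim:rules}(2). Thus $g(a)\geq1-5\eta\geq\beta/2$.\qedhere
\end{itemize}
\end{proof}

\subsubsection{Finishing the proof}

Claims \ref{claim:B} and \ref{claim:A} together give
\[m(x+\alpha-1)(\alpha-z)\leq x^2(1-\alpha).\]
By \eqref{eq:phi}, we have $\alpha-z\geq3\alpha-2\phi(x)>3\rho_r-2\phi(x)>0$. Since $\alpha>\rho_r$, it follows that $\Psi(x)<0$, where
\[\Psi(s)=m(s+\rho_r-1)\bigl(3\rho_r-2\phi(s)\bigr)-s^2(1-\rho_r).\]
On the other hand, $p+\rho_r-1=p(2p-1)$, so $\Psi(p)=0$ by \eqref{eq:p}. We have $p<x=\frac12+o(1)$, and throughout $[p,x]$ the derivative satisfies $\Psi'(s)=(\frac12+o(1))m>0$. Hence $\Psi(x)>0$. This contradiction proves Theorem \ref{thm:complete}.\qed

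\section{Hamiltonian traversals in $K_{r,r}$-partite graphs}\label{sec:bip}

\subsection{The lower bounds}

\begin{construction}
Let $r\geq2$ and $\alpha=\frac r{2r-1}$. The left parts are $\{x_i,y_i\}$ for $1\leq i\leq r$, with $w(x_i)=\alpha$. Each of the first $r-1$ right parts is a single vertex adjacent to all the $x_i$. The last right part is $\{b_1,\dots,b_r\}$, with equal weights, and $b_i$ is adjacent to $x_i$ and to all the $y_j$. Every density between a left and a right part is either $\alpha$ or $1-\alpha+\alpha/r=\alpha$.

The neighbors of $y_j$ lie in one part, so no Hamiltonian traversal contains any $y_j$. This leaves each $b_i$ with only one usable neighbor. Hence $\pi_{K_{r,r}}(C_{2r})\geq\frac r{2r-1}$.
\end{construction}

If we delete the edges $b_ix_i$ and take $\alpha=\frac12$ instead, then no traversal is connected. This gives the bound $\pi_{K_{r,r}}(P_{2r})\geq\frac12$, which is already implicit in \cite{bfs}.

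\subsection{Proofs of Theorems \ref{thm:bip} and \ref{thm:path}}

Suppose that $G$ is $K_{r,r}$-partite, has density $\alpha>\frac12$, and has no Hamiltonian traversal. We show that $G$ has a path through all $2r$ parts, and that $\alpha\leq\frac r{2r-1}$.

Apply Lemma \ref{lem:stab}, fix $\eta=10^{-3}$, and partition $R$ into the sets
\begin{align*}
X&=\{v\in R:\deg(v,X_L)\geq\eta r\},\\
Y&=\{v\in R\setminus X:\deg(v,L)\geq0.4r\},\qquad Z=R\setminus(X\cup Y).
\end{align*}
Exchanging the names of $(X_L,X_R)$ and $(Y_L,Y_R)$ replaces $Y$ by a set disjoint from it. We may therefore assume that
\begin{equation}\label{eq:orient}
w(P\cap Y)\leq\tfrac12\quad\text{for at least $r/2$ parts }P\in\R.
\end{equation}
Since $X_R\subset X$ and $Y_R\subset Y$, each of $X\setminus X_R$, $Y\setminus Y_R$, and $Z$ has weight $o(r)$.

Call a part \emph{poor} if $X_L\cup X_R$ has weight less than $\frac13$ in it. There are $o(r)$ poor parts in $\LL$. By \eqref{eq:orient} there are at most $r/2+o(r)$ poor parts in $\R$, and all but $o(r)$ of these meet $Y_R$. We have three ways to join vertices in distinct parts of $\R$.
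\begin{enumerate}
\item[(J1)] Two vertices of $X$ are joined by a path with three interior vertices, lying in $X_L,X_R,X_L$, that avoid all poor parts and any given $o(r)$ parts. (Choose the middle vertex first.)
\item[(J2)] Two vertices of $Y$ have a common neighborhood of weight at least $r/4$, since each has degree at least $0.39r$ into $Y_L$.
\item[(J3)] Two vertices of $Y_R$ have a common neighbor in all but $o(r)$ parts of $\LL$.
\end{enumerate}

\subsubsection{Bridges}

A \emph{bridge} is a path $aub$ with $a\in X$, $u\in L$, and $b\in Y$.

\begin{claim}\label{claim:bridges}
There are no two part-disjoint bridges. If there is a bridge, then $G$ has a path through all its parts.
\end{claim}

\begin{proof}
Suppose we are given one bridge, or two part-disjoint ones. We first cover the poor parts that they miss by part-disjoint paths, which we call pieces. In each such part of $\LL$, take a vertex of degree at least $r/2$, together with two of its neighbors, in distinct unused parts, that are both in $X$ or both in $Y$. In each poor part of $\R$ that is still unused, take a single vertex, from $Y_R$ if possible and otherwise from $X\cup Y$. All but $o(r)$ pieces are single vertices of $Y_R$.

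List the pieces with ends in $X$, then the first bridge, then the pieces with ends in $Y$, and then the second bridge reversed, if there is one. Extend the start of the list by one vertex into $X_L$. If there is a second bridge, also extend the end of the list by two vertices into $X_R$. Now join consecutive members of the list through unused parts. First make the $o(r)$ joins that are not between two vertices of $Y_R$, using (J1) and (J2). Then make the other joins, of which there are at most $r/2+o(r)$, using (J3).

The resulting path has one end in $L$ and one in $R$. It therefore leaves the same number $n\geq r/3$ of parts on each side, and none of them is poor. Apply Lemma \ref{lem:close} to these parts with $(S,T)=(X_L,X_R)$. With one bridge we obtain a path through all parts. With two bridges we obtain a Hamiltonian traversal, a contradiction.
\end{proof}

\begin{claim}\label{claim:heavy}
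Let $\LL'$ and $\R'$ be obtained by deleting at most one part from $\LL$ and at most two parts from $\R$. Suppose that $L'\cup R'$ contains no bridge. Then the following hold.
\begin{enumerate}
\item Every part of $\R'$ has a vertex $a\in X$ with $\deg(a,L')\geq\alpha|\LL'|$.
\item Only $o(r)$ parts are poor, and every part of $\LL'$ has a vertex $u$ with $\deg(u,X_R)\geq r/3$.
\item If $\alpha\geq\frac r{2r-1}$, then every part of $\LL$ has a vertex whose neighbors in $X$ meet at least five parts.
\end{enumerate}
\end{claim}

\begin{proof}
Put $\delta(v)=\deg(v,L')/|\LL'|$. Its weighted mean over each part of $\R$ is at least $\alpha$. We have $\delta\leq0.41$ on $Z$ and $\delta\leq0.51$ on $Y$. The absence of bridges gives $\delta(a)+\delta(b)\leq1$ whenever $a\in X$ and $b\in Y$ lie in distinct parts of $\R'$.

For (1), it suffices to show that $\delta\leq\frac12$ on $Y\cap R'$. Suppose instead that its maximum there is $D>\frac12$, attained at $b$. By \eqref{eq:orient}, some $P\in\R'$ not containing $b$ has $w(P\cap Y)\leq\frac12$. We have $\delta\leq D$ on $P\cap Y$ and $\delta\leq1-D$ on $P\setminus Y$. So the mean of $\delta$ over $P$ is at most $\frac12$, a contradiction.

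Now let $D\geq\alpha$ be the maximum of $\delta$ on $X\cap R'$, and obtain $\R''$ from $\R'$ by deleting a part in which it is attained. If $D>0.51$, then $Y_R$ is disjoint from $R''$, since $\delta=\frac12+o(1)$ on $Y_R$. In that case $w(X_R)=r-o(r)$, and (2) and (3) follow by choosing vertices of degree at least $r/2$.

Suppose that $D\leq0.51$. For $P\in\R''$ put $x_P=w(P\cap X)$. Then
\[\alpha\leq x_PD+(1-x_P)(1-D)=\tfrac12+(x_P-\tfrac12)(2D-1),\]
so $x_P\geq\frac12+50(\alpha-\frac12)$. In particular, only $o(r)$ parts are poor. Every part of $\LL$ has a vertex $u$ with $\deg(u,R'')\geq\frac12|\R''|$, and this vertex satisfies
\[\deg(u,X\cap R'')\geq50(\alpha-\tfrac12)(r-3)>0.\]
If $\alpha\geq\frac r{2r-1}$, this bound exceeds $10$, which proves (3). If $u\in L'$, fix a neighbor of $u$ in $X\cap R''$. As there is no bridge, the part of this neighbor contains all neighbors of $u$ in $Y\cap R'$. Hence $\deg(u,X_R)\geq r/2-o(r)$, which proves (2).
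\end{proof}

\subsubsection{Finishing the proofs}

Suppose that $G$ has no bridge. Then Claim \ref{claim:heavy} applies with no parts deleted. By its statements (1) and (2), Lemma \ref{lem:close} extends any edge between $X_L$ and $X_R$ to a Hamiltonian traversal, a contradiction. So $G$ has a bridge, and Claim \ref{claim:bridges} proves Theorem \ref{thm:path}.

Now assume that $\alpha>\frac r{2r-1}$. By Claim \ref{claim:bridges}, we can apply Claim \ref{claim:heavy} after deleting the three parts of any bridge. Fix a bridge, and let $A,U,B$ be its parts in order. Every part of $\R$ except possibly $B$ meets $X$, and every part of $\LL$ except possibly $U$ has a vertex as in Claim \ref{claim:heavy}(2).

It is therefore enough to find a path of bounded length, with both ends in $X$, that traverses $U$ and also traverses $B$ if $B\cap X=\emptyset$. Indeed, we can extend such a path into $X_L$ at one end and into $X_R$ at the other, and then apply Lemma \ref{lem:close}. If $B$ meets $X$, Claim \ref{claim:heavy}(3) supplies the path. So suppose that $B\cap X=\emptyset$, and choose $b\in B$ of degree at least $\alpha r$. Then $b\in Y$.

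Given any bridge with parts $A',U',B$, we can find a bridge ending at $b$ that avoids $A'$ and $U'$. To see this, use Claim \ref{claim:heavy}(1) to choose $a\in X\setminus(A'\cup B)$ with $\deg(a,L\setminus U')\geq\alpha(r-1)$. Then
\[\deg(a,L\setminus U')+\deg(b,L\setminus U')\geq\alpha(2r-1)-1>r-1,\]
so $a$ and $b$ have a common neighbor outside $U'$.

Apply this to the fixed bridge to get a bridge $a_1u_1b$, and then to $a_1u_1b$ to get a bridge $a_2u_2b$. The path $a_1u_1bu_2a_2$ traverses $B$ and has both ends in $X$. If it misses $U$, then Claim \ref{claim:heavy}(3) gives a part-disjoint path of length $2$ through $U$ with both ends in $X$, and we join the two by (J1). In either case we have the required path. This contradiction proves Theorem \ref{thm:bip}.\qed

\section{Proof of Lemma \ref{lem:absorb}}\label{sec:absorb}

We follow the scheme of \cite{rrs}, building an absorbing path, a reservoir, and an almost spanning collection of paths. One type of subgraph is used both for absorbing and for connecting.

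\subsection{Ladders}

We may assume $\gamma\leq\eta$. Call a vertex $a$ of $G$ \emph{left} if $\deg(a,T)\geq\gamma n$, and \emph{right} if $\deg(a,S)\geq\gamma n$; a vertex may be both. Since $(S,T)$ is $\gamma$-linked, all vertices of $S$ are left and all vertices of $T$ are right.

Put $K=\lfloor1/\gamma\rfloor+1$. Let $a$ be left and $b$ be right. Applying the definition of a linked pair to all $t\in N(a)\cap T$ and $s\in N(b)\cap S$, and reversing the walks, gives $\sum_{k\leq K}\lambda_k(a,b)\geq\gamma^3$. So $\lambda_k(a,b)\geq\gamma^3/K$ for some $k\leq K$.

A \emph{ladder} consists of vertices $t_i,t_i'\in T$ and $s_i,s_i'\in S$ for $1\leq i\leq k$, where $k\leq K$, such that consecutive sets in the sequence
\[\{t_1,t_1'\},\{s_1,s_1'\},\dots,\{t_k,t_k'\},\{s_k,s_k'\}\]
are completely joined. It \emph{serves} $(a,b)$ if $a$ is adjacent to $t_1,t_1'$ and $b$ is adjacent to $s_k,s_k'$. It is \emph{proper} if its $4k$ vertices lie in distinct parts. A proper ladder contains the path
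\begin{equation}\label{eq:short}
t_1s_1t_1's_1'\ \ t_2s_2t_2's_2'\ \cdots\ t_ks_kt_k's_k',
\end{equation}
which can be used to join $a$ to $b$ if the ladder serves $(a,b)$. If moreover $a$ and $b$ lie in two further parts, then \eqref{eq:short} can be replaced by the path
\begin{equation}\label{eq:long}
t_1at_1'\ \ s_1t_2s_1't_2'\ \cdots\ s_{k-1}t_ks_{k-1}'t_k'\ \ s_kbs_k',
\end{equation}
which has the same ends and absorbs $a$ and $b$.

Put $c=(\gamma^3/K)^{4^K}$ and $\sigma=c/(200K^4)$.

\begin{claim}\label{claim:sample}
Let $M$ be an integer with $\sqrt n\leq M\leq\sigma n$, and let $\mathcal F$ be a family of at most $cn/(8K)$ parts. There is a collection of at most $KM$ part-disjoint proper ladders avoiding $\mathcal F$ such that every pair $(a,b)$, with $a$ left and $b$ right, is served by at least $cM/6$ of them.
\end{claim}

\begin{proof}
Fix $(a,b)$ and $k\leq K$ with $\lambda_k(a,b)\geq\gamma^3/K$. Duplicate the $2k$ random vertices of the walk one at a time. By the Cauchy--Schwarz inequality, the probability of success after each duplication is at least the square of the probability before it. So a random $4k$-tuple is a ladder serving $(a,b)$ with probability at least $c$. It meets $\mathcal F$ with probability at most $4K|\mathcal F|/n\leq c/2$.

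For each $k\leq K$, sample $M$ random $4k$-tuples independently. There are $O(n^4)$ pairs $(a,b)$. By Chernoff's bound, with probability $1-o(1)$ each pair is served by at least $cM/3$ sampled ladders avoiding $\mathcal F$.

We sample at most $4K^2M$ vertices in all, so the expected number of pairs of samples lying in a common part is at most $8K^4M^2/n\leq8K^4\sigma M$. With probability at least $\frac12$ there are at most twice this many. Fix an outcome for which both events hold, and discard all tuples involved in such pairs. This removes at most $32K^4\sigma M<cM/6$ tuples. Of those that remain, keep the ladders avoiding $\mathcal F$.
\end{proof}

\subsection{The absorbing path and the reservoir}

Apply Claim \ref{claim:sample} with $M_1=\lfloor\eta\sigma n\rfloor$ and $\mathcal F=\emptyset$. This gives a collection $\mathcal D$ of ladders in which every left--right pair is served at least $\theta n$ times, where $\theta=c\eta\sigma/7$. Join their paths \eqref{eq:short} one after another, each time through a new ladder, to form a path $F_0$ from $T$ to $S$. In total this uses at most
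\[8K^2M_1\leq\frac{\eta cn}{25K^2}\leq\min\left\{\frac{cn}{8K},\frac{\eta n}{25}\right\}\]
parts, so Claim \ref{claim:sample} provides a ladder in unused parts for every join.

Next apply Claim \ref{claim:sample} with $M_2=\lfloor n^{2/3}\rfloor$, avoiding the parts of $F_0$. Call the resulting collection the \emph{reservoir}. By (a), we can also set aside $M_2$ \emph{spare} left vertices in $L$ and $M_2$ spare right vertices in $R$, all in distinct new parts. All parts chosen so far count as used.

\subsection{Covering most parts}

Put $\ell=\lceil\sqrt n\rceil$. We use the following observation. Suppose that $U\subset L$ and $W\subset R$ each carry weights, with total at most $1$ in every part, and that $e(U,W)=\Omega(n^2)$. Then there is a path on $2\ell+1$ vertices that alternates between $U$ and $W$ and has both ends in whichever of the two sets we prescribe. Indeed, in the bipartite graph between disjoint copies of $U$ and $W$, repeatedly delete vertices whose current degree is less than $e(U,W)/(4n)$. At most half of the edge weight is lost. Each surviving vertex has surviving neighbors in $\Omega(n)$ parts, so the path can be chosen greedily.

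Call a part \emph{poor} if it is one of the exceptions in (b), for either $\LL$ or $\R$. There are at most $\eta n/50$ poor parts. We choose paths on $2\ell+1$ vertices in unused parts, in two stages.

The first stage continues while at least $\theta n/4$ poor parts are unused. At least half of these lie in one family, say $\R$. Let $W$ consist of one vertex from each of them, given by (a) and assigned weight $1$. Let $U$ consist of the vertices of $S$ in unused parts. At least a third of the vertices of each path in this stage lie in poor parts, so the number of used parts never exceeds $\eta n/25+3\eta n/50+o(n)<\eta n/2$. Thus $e(U,W)\geq\theta\eta n^2/16$, and the observation gives a new path with both ends in $S$. In the symmetric case it has both ends in $T$.

The second stage continues while each of $\LL$ and $\R$ contains at least $\theta n/4$ unused parts that are not poor. For distinct such parts $P\in\LL$ and $Q\in\R$ we have
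\[e(P\cap S,Q)+e(P,Q\cap T)\geq\tfrac12-\left(\tfrac23\right)^2=\tfrac1{18}.\]
Summing over $P$ and $Q$ and applying the observation again gives a new path with both ends in $S$ or both ends in $T$.

When both stages have ended, we have chosen $O(\sqrt n)$ paths, and one of $\LL,\R$ has fewer than $\theta n/2$ unused parts.

\subsection{Connecting and absorbing}

Form a list consisting of $u$, the path $F_0$, the paths just chosen, and $v$. Insert a spare right vertex before each chosen path with ends in $S$, and a spare left vertex after each of the other chosen paths, whose ends are in $T$. At every gap in the list, one of the two vertices to be joined is left and the other is right. There are $O(\sqrt n)$ gaps, fewer than $cM_2/6$, so we can fill them with distinct ladders from the reservoir.

Omitting $u$ and $v$, we obtain a path from $N(u)$ to $N(v)$ that has an even number of vertices and alternates between $R$ and $L$. The system is even, so the parts that this path misses can be split into pairs $(P,Q)\in\LL\times\R$. There are at most $\theta n/2+O(n^{2/3})<\theta n$ pairs. For each pair, use (a) to choose a left vertex $a\in P$ and a right vertex $b\in Q$. Greedily assign to these pairs distinct ladders of $\mathcal D$ that serve them. Replacing \eqref{eq:short} by \eqref{eq:long} in each assigned ladder gives the required spanning path.\qed

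\section{Proof of Lemma \ref{lem:stab}}\label{sec:stab}

We split the graph into pieces with no sparse cut and show that no piece is large on both sides. Decompositions of this kind are standard (see, e.g., \cite{klos}), as is the principle that a graph with no sparse cut has many short walks between any two vertices (see, e.g., \cite{ebsen}).

If $G$ is $r$-partite, let $\LL=\R$ be the family of all parts. Otherwise let $\LL,\R$ be the two sides. Let $\Gamma$ be the bipartite graph between disjoint copies of $L$ and $R$, with adjacency inherited from $G$. In $\Gamma$ we use the normalized weights $\mu=w/r$ and $\hat e=e/r^2$. Each side then has measure $1$, and $\hat e(L,R)\geq\frac12-\frac1{2r}$.

Fix $0<\eta<\frac1{10}$, put $\ep=\eta^2/10^5$, and let $r$ be large. Choose a partition of $V(\Gamma)$ into classes that minimizes
\[\sum_{\{C,C'\}}\bigl(\hat e(C,C')-\ep\mu(C)\mu(C')\bigr),\]
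where the sum is over unordered pairs of distinct classes. Comparison with the partition into one class shows that the edges between classes have measure at most $2\ep$. Splitting a class $C$ cannot decrease the sum, so
\begin{equation}\label{eq:cut}
\hat e(U,C\setminus U)\geq\ep\mu(U)\mu(C\setminus U)\qquad(U\subset C).
\end{equation}

\begin{claim}\label{claim:nobig}
No class has measure at least $\frac12+\eta$ on both sides of $\Gamma$.
\end{claim}

\begin{proof}
Suppose that $C$ is such a class, with sides $S\subset L$ and $T\subset R$. We verify the hypotheses of Lemma \ref{lem:absorb}. Applying \eqref{eq:cut} to single vertices shows that $\mu(N_\Gamma(v)\cap C)\geq\ep$ for every $v\in C$.

Fix $s\in S$ and $t\in T$. Put $\delta=\ep^3/6$ and $J=\lceil2/\delta\rceil$, and define
\[U_0=N_\Gamma(s)\cap T,\qquad U_{j+1}=U_j\cup\{v\in C:\mu(N_\Gamma(v)\cap U_j)\geq\delta\}.\]
If $\mu(C\setminus U_j)\geq\ep/2$, then \eqref{eq:cut} gives
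\[3\delta=\ep^3/2\leq\hat e(U_j,C\setminus U_j)\leq2\delta+\mu(U_{j+1}\setminus U_j).\]
Since $\mu(C)\leq2$, it follows that $\mu(C\setminus U_J)<\ep/2$, and so $\mu(N_\Gamma(t)\cap U_J)\geq\delta$.

Choose independent random vertices $v_1,v_2,\dots$ alternately from $L$ and $R$. By descending through the sets $U_j$, we see that with probability at least $\delta^{J+1}$ there is $1\leq i\leq J+1$ such that $tv_1\dots v_i$ is a walk in $C$ ending in $U_0$. Such an $i$ is even. Hence $\sum_{k\leq J}\lambda_k(s,t)\geq\delta^{J+1}$, and $(S,T)$ is $2\gamma$-linked for $\gamma=\delta^{J+1}/(2J)$.

Every $P\in\LL$ has a vertex $v$ of degree at least $(r-1)/2$, and then $\deg(v,T)\geq\eta r-\frac12$. Next suppose that $x=w(P\cap S)<\frac13$. The edges of $\Gamma$ at $P$ that lie inside classes have unnormalized weight at most
\[r\bigl(x\mu(T)+(1-x)(1-\mu(T))\bigr)\leq r\left(\tfrac12-\tfrac\eta3\right).\]
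So the edges at $P$ that run between classes have weight at least $\eta r/4$. There are therefore at most $8\ep r/\eta<\eta r/10^4$ such parts $P$. The same statements hold for $\R$.

If $G$ has an even number of parts, choose adjacent vertices $u\in S$ and $v\in T$. Otherwise $\LL=\R$, and $S$ and $T$ intersect as subsets of $V(G)$; choose $u=v$ in their intersection. Remove the parts containing $u$ and $v$. What remains is an even system of size $n\geq r-2$. The removal changes each $\lambda_k$ with $k\leq J$ by $O(1/r)$, so the restriction of $(S,T)$ is $\gamma$-linked. It satisfies (a) and (b) with $\eta/2$ in place of $\eta$, and the degrees of $u$ into $T$ and of $v$ into $S$ are still at least $\ep r-2\geq\gamma n$. Lemma \ref{lem:absorb} now gives a Hamiltonian traversal, a contradiction.
\end{proof}

Choose a class, with sides $S$ and $T$, for which $\mu(S)$ is largest. The edges inside classes have measure at least $\frac12-3\ep$, and at most $\sum_C\mu(C\cap L)\mu(C\cap R)\leq\mu(S)$. So $\mu(S)\geq\frac12-3\ep$. Together with Claim \ref{claim:nobig}, this implies
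\begin{equation}\label{eq:product}
(2\mu(S)-1)(2\mu(T)-1)\leq2\eta.
\end{equation}
Define $f:L\to\{\pm1\}$ and $g:R\to\{\pm1\}$ to be $1$ exactly on $S$ and on $T$, respectively. By \eqref{eq:product}, the pairs $(u,v)$ with $f(u)=g(v)$ have measure at most $\frac12+\eta$, and they include all edges inside classes. Hence the equivalence
\begin{equation}\label{eq:pattern}
uv\in E(G)\iff f(u)=g(v)
\end{equation}
fails on a set of pairs of measure at most $\eta+5\ep$. We now let $\eta$ tend to $0$ sufficiently slowly as $r\to\infty$, so that this measure is $o(1)$.

Let $f_P$ and $g_Q$ be the weighted means of $f$ and $g$ on $P\in\LL$ and $Q\in\R$. By \eqref{eq:pattern}, the average of $|d(P,Q)-\frac12(1+f_Pg_Q)|$ over $\LL\times\R$ is $o(1)$. Since $d(P,Q)\geq\frac12$ for $P\neq Q$, the negative part of $f_Pg_Q$ has average $o(1)$. By \eqref{eq:product}, the average of $f_Pg_Q$ itself is at most $o(1)$. Therefore
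\[\Bigl(\frac1r\sum_{P\in\LL}|f_P|\Bigr)\Bigl(\frac1r\sum_{Q\in\R}|g_Q|\Bigr)=o(1).\]
After exchanging the sides if necessary, the first factor is $o(1)$. This means that the two level sets of $f$ bisect $\LL$.

Suppose that $G$ is $K_{r,r}$-partite. By Markov's inequality, we can discard vertices of total weight $o(r)$ so that each remaining vertex violates \eqref{eq:pattern} only with a set of weight $o(r)$. What remains of the level sets of $f$ and $g$ satisfies statement (2).

Suppose that $G$ is $r$-partite. Adjacency is symmetric, so \eqref{eq:pattern} gives $f(u)g(v)=f(v)g(u)$ for all pairs outside a set of measure $o(1)$. Thus $fg$ is constant outside a set of weight $o(r)$. Up to a set of pairs of measure $o(1)$, the edges of $G$ are then the pairs with $f(u)=f(v)$ if this constant is $1$, and the pairs with $f(u)\neq f(v)$ if it is $-1$. Discarding vertices from the level sets of $f$ as before gives statement (1).\qed

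\section{Discussion and open problems}\label{sec:conclusion}

We have not computed how large $r$ must be in our theorems, and the proofs say nothing about small $r$. The formula of Theorem \ref{thm:complete} does not hold for every $r$. Indeed, $\rho_3\approx0.610$ is less than $\pi_3(C_3)\approx0.618$, and the next construction exceeds $\rho_4\approx0.538$.

\begin{construction}
Take a part $\{v\}$ and three parts $V_i=\{n_i,m_{ij},m_{ik}\}$, where $\{i,j,k\}=\{1,2,3\}$. The edges are $n_1n_2$, all pairs $vn_i$ and $m_{ij}n_j$, and all pairs of $m$-vertices in different parts. No vertex other than $v$ is adjacent to two of $n_1,n_2,n_3$, so there is no Hamiltonian traversal. With
\begin{gather*}
w(n_i)=0.55,\qquad w(m_{12})=w(m_{21})=0.04,\\
w(m_{13})=w(m_{23})=0.41,\qquad w(m_{31})=w(m_{32})=0.225,
\end{gather*}
all densities are at least $0.549$.
\end{construction}

We know of no such exception to Theorem \ref{thm:bip}. For $r=2$ its formula agrees with Nagy's value $\pi_{C_4}(C_4)=\frac23$ \cite{nagy}.

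\begin{question}
What is the least $r_0$ such that $\pi_r(C_r)=\rho_r$ for all $r\geq r_0$? Is $\pi_{K_{r,r}}(C_{2r})=\frac r{2r-1}$ for every $r\geq2$?
\end{question}

For Hamiltonian paths in $r$-partite graphs, McGuigan \cite{mcguigan} tentatively conjectured that $\pi_r(P_r)=\frac{3-\sqrt5}2\approx0.382$ for all $r\geq4$. A refinement of the construction behind that conjecture shows that it fails for every $r\geq8$.

\begin{construction}
One part is a single vertex $v$. Assign a point of the Fano plane to each of the other $r-1$ parts, using every point at least once. Each of these parts has one unlabelled vertex of weight $0.61$, and three vertices of weight $0.13$ labelled by the lines through its point. Between distinct such parts, join two vertices if both are unlabelled or if they have the same label. Join $v$ to all labelled vertices. Any two points lie on a common line, so the density is at least $\min\{0.39,\,0.61^2+0.13^2\}=0.389$.

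A path through all parts contains $v$, and hence contains no unlabelled vertex. Deleting $v$ leaves at most two paths, each with a constant label. Two lines cover at most five of the seven points, so no such path exists. Thus $\pi_r(P_r)\geq0.389$.
\end{construction}

\begin{question}
Does $\pi_r(P_r)$ converge as $r\to\infty$, and if so, to what value?
\end{question}

\end{document}
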